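\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{Algebraic Bethe ansatz for arbitrary $U(1)$ vertex models\\ with triangular open boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We carry out the algebraic Bethe ansatz for open $N$-state vertex models that conserve a $U(1)$ charge, with both $K$-matrices upper triangular. The weights are left unspecified. We use only the Yang-Baxter and reflection equations, unitarity and the non-vanishing of certain minors of the $R$-matrix. The eigenvectors, eigenvalues and Bethe equations of the double-row transfer matrix are derived for any number of particles. This proves and extends a conjecture of Melo, Ribeiro and Martins. For the XXX-$S$ chain we also find in closed form the recurrence relation of order $2S$ for the multiparticle states, which they left open.
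\end{abstract}

\centerline{Keywords: Algebraic Bethe Ansatz, Open Boundary, Vertex Models}

\section{Introduction}

The algebraic Bethe ansatz is normally worked out for one $R$-matrix at a time. Its results look much the same from model to model, which suggests that they follow from the Yang-Baxter equation and a conservation law alone. A natural setting for this question is a vertex model with states $0,\dots,N-1$ on each edge, whose weights $R(x,y)^{ab}_{cd}=\langle a,b|R(x,y)|c,d\rangle$ satisfy
\begin{align}
\text{Ice rule: }& R(x,y)^{ab}_{cd}=0\ \text{ unless }\ a+b=c+d; \label{ice}\\
\text{Yang-Baxter: }& R_{12}(x,y)R_{13}(x,z)R_{23}(y,z)=R_{23}(y,z)R_{13}(x,z)R_{12}(x,y); \label{ybe}\\
\text{Unitarity: }& R_{12}(x,y)R_{21}(y,x)=1. \label{uni}
\end{align}
The best known example is the XXX-$S$ model \cite{KRS}, for which $N=2S+1$ and
\begin{equation}
R(x,y)=\sum_{l=0}^{2S}\ \prod_{k=l+1}^{2S}\frac{x-y-k}{x-y+k}\;P_l ,
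\label{xxx}
\end{equation}
where $P_l$ projects on total spin $l$.

Open boundaries \cite{CH,SK} require an involution $x\mapsto\bar x$ of the rapidities, which is $\bar x=-x$ when $R$ depends on $x-y$. The double-row monodromy $\cU(x)$ is an $N\times N$ matrix of operators on a space $\mathcal H$, and $K^+(x)$ is a numerical matrix. They obey
\begin{align}
R_{12}(x,y)\,\cU_1(x)R_{21}(y,\bar x)\,\cU_2(y)&=\cU_2(y)R_{12}(x,\bar y)\,\cU_1(x)R_{21}(\bar y,\bar x),\label{re}\\
R_{21}(\bar y,\bar x)K^+_2(y)\widetilde R_{21}(y,\bar x)K^+_1(x)&=K^+_1(x)\widetilde R_{12}(x,\bar y)K^+_2(y)R_{12}(x,y),\label{dre}
\end{align}
with $\widetilde R=((R^{t_1})^{-1})^{t_1}$. Equation (\ref{dre}) is the form of the dual reflection equation that needs no crossing symmetry \cite{FM}. The commuting transfer matrices are
\begin{equation}
t(z)=\tr\left[K^+(z)\,\cU(z)\right].
\end{equation}
For a chain of $L$ sites one takes a numerical solution $K^-$ of (\ref{re}) and sets
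\begin{equation}
\cU(x)=T(x)K^-(x)T(\bar x)^{-1},\qquad T(x)=R_{{\cal A}L}(x,\theta_L)\cdots R_{{\cal A}1}(x,\theta_1),
\label{chain}
\end{equation}
where $\cal A$ is the auxiliary space. If $K^-$ is upper triangular, the ferromagnetic state is a pseudovacuum,
\begin{equation}
\cU_{ab}(x)\ket0=0\quad(a>b),\qquad \cU_{aa}(x)\ket0\in\mathbb C\ket0 .
\label{vac}
\end{equation}

Melo, Ribeiro and Martins \cite{MRM} studied the model (\ref{xxx}) with non-diagonal boundaries. Under one constraint on the six boundary parameters they reduced it to a diagonal $K^+$ and a triangular $K^-$, and they gave eigenvalues and Bethe equations. For $S>1$ their construction of eigenvectors stops at two particles, and the general formulae are extrapolated. They left two problems open. The first is to find a recurrence relation of order $2S$ for the multiparticle states in terms of the first row of $\cU$. The second is their conjecture that the eigenvalues and Bethe equations, written in terms of the weights, hold for every model with a single $U(1)$ charge that is invariant under parity and time reversal.

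The XXX-$S$ chain has since been treated with all six parameters free, by means of an inhomogeneous $T$-$Q$ relation \cite{CAO}, and its eigenvectors were built with a spin-$\frac12$ auxiliary space \cite{YANG}. These works allow more general boundaries than we do for that model. They rest on fusion from the six-vertex model, however, and do not address either problem. For unspecified weights the algebraic Bethe ansatz was developed by Melo and Martins \cite{MM}, with periodic boundaries. The open results known to us all concern particular $R$-matrices. With diagonal boundaries they include the nineteen-vertex models \cite{FAN} and several families of higher rank \cite{DVGR,NEST}. Two triangular boundaries were handled for a two-dimensional auxiliary space in \cite{BCR,TRI}. For the Zamolodchikov-Fateev and Izergin-Korepin models, Pimenta and Lima-Santos \cite{PL} computed the states with up to three particles and proposed the general one.

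In this paper we solve both problems. Our main result, Theorem \ref{main}, holds for any $N$, any number of particles, any solution of (\ref{re}) with a pseudovacuum and any upper triangular $K^+$. The only extra assumption on $R$ is that certain minors do not vanish. We do not use parity, time reversal, crossing or the difference property. The Bethe roots may carry $N-1$ colours, so the same theorem contains, for instance, the nested Bethe ansatz of the $SU(N)$ chain with two triangular boundaries. We give a condition under which the Bethe vectors are non-zero, but we make no claim about completeness.

The paper is organized as follows. In section \ref{sec2} we construct a basis of the auxiliary spaces in which all $R$-matrices are diagonal. In section \ref{sec3} we express the eigenvalue problem in this basis. In section \ref{sec4} we solve it, derive the recurrence relation and specialize to spin $S$. Section \ref{sec5} contains our conclusions. Appendices A and B give the proofs needed in sections \ref{sec2} and \ref{sec3}, and Appendix C contains the computations for spin $S$.

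\section{The $R$-matrix properties}\label{sec2}

Bases that diagonalize the $R$-matrices were introduced for the six-vertex model in \cite{MS}. They were extended to higher spin in \cite{TER} and to models with $N-1$ charges in \cite{MPZ}. Their link with the Gauss decomposition is familiar from the universal $R$-matrix \cite{KT}. We need such a basis for unspecified weights and for dual spaces, so we construct it from scratch.

Consider the minors
\begin{equation}
\Delta^\pm_{ab}=\det\left[R^{a\pm i,\,b\mp i}_{a\pm j,\,b\mp j}\right],\qquad
\nabla_{ab}=\det\left[R^{a-j,\,b-i}_{a-i,\,b-j}\right],
\label{minors}
\end{equation}
where $i,j\ge0$ take all values that keep the indices between $0$ and $N-1$. An empty determinant equals $1$. Put
\begin{equation}
r^\pm_{ab}=\frac{\Delta^\pm_{ab}}{\Delta^\pm_{a\pm1,b\mp1}},\qquad s_{ab}=\frac{\nabla_{ab}}{\nabla_{a-1,b-1}} .
\end{equation}
We call the rapidities $x_1,\dots,x_m$ \emph{generic} if two conditions hold. First, the $2m$ points $x_i,\bar x_i$ are distinct and the matrices in (\ref{ice})--(\ref{dre}) are defined at them. Second, the minors $\Delta^+_{ab}(x_i,x_j)$ and $\Delta^-_{ab}(\bar x_i,\bar x_j)$ for $i\ne j$, and $\nabla_{ab}(x_i,\bar x_j)$ for all $i,j$, are non-zero.

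This is a mild requirement. Suppose that $R$ is meromorphic in $x-y$ and, up to normalization, has a limit at infinity that is triangular in the first index with non-zero diagonal. Then no minor vanishes identically. This covers the XXX-$S$, XXZ-$S$ and Izergin-Korepin models, and the rational $SU(N)$, $O(N)$ and $Sp(N)$ models in a weight basis of the vector representation.

To each rapidity $x$ of a generic family we attach two \emph{lines}. The line $\bar x$ is a copy of $\mathbb C^N$ with basis vectors $(\bar x,a)$ of charge $a$. The line $x^*$ is the dual space, with basis vectors $(x^*,a)$ of charge $-a$. These basis vectors will be called \emph{letters}. For two different lines we set
\begin{equation}
\cR_{\bar x\bar y}=R(\bar x,\bar y)^{-1},\qquad
\cR_{x^*y^*}=\left[R(x,y)^{-1}\right]^{t_1t_2},\qquad
\cR_{x^*\bar y}=\cR_{\bar y x^*}^{-1}=R(x,\bar y)^{t_1}.
\label{lines}
\end{equation}
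These matrices conserve the charge and obey unitarity and the Yang-Baxter equation (Appendix A). We can therefore identify the tensor products of a set of lines in all orders, by letting $\cR_{\ell m}$ move $\ell$ from the left of $m$ to its right. Call the resulting space $W$. Let $W_\ell^{c}$ be the subspace in which the line $\ell$, when placed last, has charge at most $c$. It does not depend on the order of the other lines.

Genericity says that each matrix (\ref{lines}) has a Gauss decomposition
\begin{equation}
\cR_{\ell m}=G^-G^0G^+,\qquad G^0(p\otimes q)=d(p,q)\,p\otimes q,\qquad d(p,q)\ne0,
\label{gauss}
\end{equation}
where $G^+-1$ strictly raises and $G^--1$ strictly lowers the charge of $\ell$. Each $d(p,q)$ is a ratio of consecutive corner minors. Using (\ref{uni}), and Jacobi's identity for the minors of an inverse, we get $d(q,p)=1/d(p,q)$ and
\begin{equation}
\begin{gathered}
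d\big((x^*,a),(y^*,b)\big)=\frac1{r^+_{ab}(x,y)},\qquad
d\big((\bar x,a),(\bar y,b)\big)=r^-_{ba}(\bar y,\bar x),\\
d\big((x^*,a),(\bar y,b)\big)=s_{ab}(x,\bar y).
\end{gathered}
\label{dvalues}
\end{equation}

A \emph{word} is a sequence of letters on distinct lines. Its charge is the sum of the charges of its letters. The following lemma is proved in Appendix B.

\begin{lemma}\label{basis}
To every word $w$ one can attach a vector $f(w)$ of the same charge, with $f(p)=p$ for a letter, so that the following hold.
\begin{itemize}
\item[(a)] For a fixed order of the lines the $f(w)$ form a basis of $W$. The subspace $W^c_\ell$ is spanned by those whose letter on $\ell$ has charge at most $c$.
\item[(b)] The last factor of $f(wp)-f(w)\otimes p$ has charge below that of $p$. The first factor of $f(pw)-p\otimes f(w)$ has charge above that of $p$.
\item[(c)] $f(w\,pq\,w')=d(p,q)\,f(w\,qp\,w')$.
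\end{itemize}
\end{lemma}

By (c) we may drop the symbol $f$ and regard words as monomials in the algebra generated by the letters and their inverses, with the relations
\begin{equation}
pq=d(p,q)\,qp
\label{torus}
\end{equation}
for letters on different lines. Letters on the same line will also commute up to non-zero constants. These constants are chosen in section \ref{sec4} and play no role until then.

The product $\omega w$ of two words differs from the tensor product $\omega\otimes w$, and the next lemma describes the difference. A \emph{move} $\tau$ consists of a set of letters on distinct lines, which may be empty, together with a letter of strictly lower charge to replace each of them. We write $Z_\tau=w_1'w_1^{-1}$, where $w_1$ and $w_1'$ are the old and the new letters in some fixed order. The move \emph{applies} to a word that contains all its old letters.

\begin{lemma}\label{spect}
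Let $\omega$ and $w$ be words on disjoint sets of lines. Then
\begin{equation}
\omega\otimes w=\sum_{\tau}\sum_{\omega'}M_\tau(\omega',\omega)\,\omega'Z_\tau w,\qquad
\omega w=\sum_{\tau}\sum_{\omega'}\bar M_\tau(\omega',\omega)\,\omega'\otimes Z_\tau w,
\label{twist}
\end{equation}
where $\tau$ runs over the moves that apply to $w$. The numbers $M_\tau$ and $\bar M_\tau$ do not depend on $w$. For the empty move both equal $\delta_{\omega'\omega}$.
\end{lemma}

\begin{proof}
If $w$ lies in $W^c_\ell$, so does $\omega\otimes w$. By Lemma \ref{basis}(a), no letter of $w$ is raised in the expansion of $\omega\otimes w$ in words. Now let $p$ be the last letter. Modulo terms of lower last charge, Lemma \ref{basis}(b) gives $\omega\otimes(wp)\equiv(\omega\otimes w)\otimes p$ and $(\omega'w')\otimes p\equiv\omega'w'p$. Hence the coefficient of $\omega'w'p$ in $\omega\otimes(wp)$ equals that of $\omega'w'$ in $\omega\otimes w$.

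Given a move, write $w$ as a multiple of $w_1w_2$, where $w_2$ contains the unchanged letters, and remove these one at a time. The corresponding term is $\omega'w_1'w_2=\omega'Z_\tau w_1w_2$, with a coefficient that does not depend on $w_2$. This proves the first formula. The matrix in it is triangular in the charge of each line of $w$. Its inverse is then triangular too, with the inverse diagonal blocks, and the same argument gives the second formula.
\end{proof}

This reasoning also applies to operators. Suppose that $\mathcal O_0$ and $\mathcal O_1$ are defined on $W$ for every set of lines, independently of the order, and that $\mathcal O_k$ lowers the total charge by $k$. Suppose also that, modulo terms of lower last charge,
\[
\mathcal O_k(\xi\otimes p)\equiv\phi(p)\,\mathcal O_k\xi\otimes p,
\]
with $\mathcal O_0=1$ on the empty word. Then $\mathcal O_k$ preserves every $W^c_\ell$, so $\mathcal O_0$ changes no letter and $\mathcal O_1$ lowers one letter by one step. Removing the unchanged letters as above gives
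\begin{equation}
\mathcal O_0\,w=\prod_{p\in w}\phi(p)\;w,\qquad
\mathcal O_1\,w=\sum_{p\in w}\chi(p)\prod_{q\in w,\;q\ne p}\phi(q)\;\;p^-p^{-1}w .
\label{ops}
\end{equation}
Here $p^-$ is the letter just below $p$, and $\chi$ is defined by $\mathcal O_1p=\chi(p)p^-$.

\section{The eigenvalue problem}\label{sec3}

We now translate the reflection equations into the language of words. Let $E_x$ be the tensor product of the lines $x^*$ and $\bar x$, in this order. Associate the operator $\cU_{ab}(x)$ with the vector $(x^*,a)\otimes(\bar x,b)$, of charge $b-a$. With a tensor in $E_{x_1}\otimes\cdots\otimes E_{x_m}$ associate the ordered product of these operators. Applying it to $\ket0$ defines a linear map $\pi:W\to\mathcal H$.

As in the boundary state picture of \cite{GZ}, we read $K^+$ as a vector,
\begin{equation}
\kappa(x)=\sum_{a,b}K^+_{ba}(x)\,(x^*,a)\otimes(\bar x,b),\qquad
\cK(x_1,\dots,x_m)=\kappa(x_1)\otimes\cdots\otimes\kappa(x_m).
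\end{equation}
In Appendix A we check that (\ref{re}) makes $\pi$ independent of the order of the spaces $E_{x_i}$, and that (\ref{dre}) does the same for $\cK\in W$. By construction,
\begin{equation}
t(z)\,\pi(\xi)=\pi\big(\kappa(z)\otimes\xi\big).
\label{taction}
\end{equation}

The two-letter word $[a,b]_x=(x^*,a)(\bar x,b)$ will be called a \emph{block}. From (\ref{dvalues}),
\begin{equation}
[a,b]_x[c,e]_y=\frac{s_{ae}(x,\bar y)\,r^-_{eb}(\bar y,\bar x)}{r^+_{ac}(x,y)\,s_{cb}(y,\bar x)}\;[c,e]_y[a,b]_x .
\label{blocks}
\end{equation}
The operator associated with $[a,a]_x$ is $\cU_{aa}$ plus a combination of the $\cU_{bb}$ with $b<a$. The coefficients come from the Gauss decomposition of the matrix $[R(x,\bar x)^{ba}_{ab}]$, so these operators are the shifted diagonal fields of \cite{SK,MRM}.

From now on $K^+$ is upper triangular, so that $\kappa$ has no component of positive charge. We define the functions $\lambda_a$ and $\mu_a$ by
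\begin{equation}
\pi([a,a]_x)=\lambda_a(x)\ket0,\qquad \kappa_0(x)=\sum_a\mu_a(x)[a,a]_x ,
\end{equation}
where $\kappa_0$ is the part of $\kappa$ of charge zero.

\begin{lemma}\label{vaclemma}
\begin{itemize}
\item[(i)] $\pi$ annihilates every word that contains a block of negative charge, and $\pi(w[a,a]_x)=\lambda_a(x)\pi(w)$.
\item[(ii)] No word in $\cK$ contains a block of positive charge. The words of $\cK(x_1,\dots,x_m,y)$ whose block at $y$ has charge zero add up to $\cK(x_1,\dots,x_m)\,\kappa_0(y)$.
\item[(iii)] If $\mu_a(x)\mu_b(y)\ne0$, then $[a,a]_x$ and $[b,b]_y$ commute.
\end{itemize}
\end{lemma}

\begin{proof}
Any block can be moved to the last position. By Lemma \ref{spect}, $w[a,b]$ and $w\otimes[a,b]$ differ by terms in which the last block has charge below $b-a$. Together with (\ref{vac}) this gives (i), and together with the triangularity of $K^+$ it gives (ii). By (ii), the part of $\cK(x,y)=\cK(y,x)$ in which both blocks have charge zero equals both $\kappa_0(x)\kappa_0(y)$ and $\kappa_0(y)\kappa_0(x)$. This gives (iii).
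\end{proof}

\section{Algebraic Bethe ansatz}\label{sec4}

\subsection{The $N$-state solution}

Choose rapidities $u_1,\dots,u_n$ and colours $c_1,\dots,c_n\in\{0,\dots,N-2\}$. At $u_i$, with $c=c_i$, we use four blocks,
\begin{equation}
A_i=[c,c],\qquad B_i=[c,c+1],\qquad C_i=[c+1,c],\qquad D_i=[c+1,c+1].
\end{equation}
For $J\subset\{1,\dots,n\}$ let $B_J$ be the product of the $B_j$, $j\in J$, in increasing order, and put
\begin{equation}
\ket{\Phi(u_J)}=\pi(B_J).
\end{equation}
Writing a Bethe vector as one matrix element in a product of auxiliary spaces follows the idea of \cite{TV}. The spectrum will be expressed through the functions
\begin{equation}
Q^{(c)}_a(z,u)=\frac{s_{a,c+1}(z,\bar u)\,r^-_{c+1,a}(\bar u,\bar z)}{r^+_{ac}(z,u)\,s_{ca}(u,\bar z)},\qquad
\Theta^{(c)}(u)=\frac{s_{cc}(u,\bar u)\,s_{c+1,c+1}(u,\bar u)}{s_{c,c+1}(u,\bar u)\,s_{c+1,c}(u,\bar u)} .
\label{QTheta}
\end{equation}
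We abbreviate $\Theta_i=\Theta^{(c_i)}(u_i)$ and
\[
\lambda^A_i=\lambda_{c_i}(u_i),\qquad \mu^A_i=\mu_{c_i}(u_i),\qquad Q^A_{ij}=Q^{(c_j)}_{c_i}(u_i,u_j).
\]
The superscript $D$ means that the lower index $c_i$ is replaced by $c_i+1$. For $i\neq j$, equation (\ref{blocks}) gives
\begin{equation}
A_iB_j=Q^A_{ij}B_jA_i,\qquad D_iB_j=Q^D_{ij}B_jD_i,\qquad B_iB_j=\sigma_{ij}B_jB_i,
\label{exch}
\end{equation}
where the last relation defines $\sigma_{ij}$.

When $K^+$ is not diagonal we must superpose states built on subsets of the roots, as in \cite{BCR,PL}. For $I=\{i_1<\dots<i_k\}$ let $\cC_I=k_I\,C_{i_k}\cdots C_{i_1}$ be the term of $\cK(u_I)$ in which every block is a $C_i$, with $k_\emptyset=1$. The Bethe vector is
\begin{equation}
\ket\Psi=\sum_{I}g_I\ket{\Phi(u_{I^c})},\qquad
g_I=k_I\prod_{i\in I}\Bigg[\frac{\lambda^A_i}{\Theta_i\mu^D_i}\prod_{j\notin I}Q^A_{ij}\prod_{j\notin I,\,j<i}\sigma_{ji}\prod_{j\in I,\,j>i}\frac{Q^A_{ij}}{Q^D_{ji}}\Bigg],
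\label{Psi}
\end{equation}
where $I^c$ is the complement of $I$. For diagonal $K^+$ only $I=\emptyset$ contributes.

\begin{theorem}\label{main}
Let $R$ satisfy (\ref{ice})--(\ref{uni}). Let $\cU$ satisfy (\ref{re}) and (\ref{vac}), and let $K^+$ be an upper triangular solution of (\ref{dre}). Suppose that $z,u_1,\dots,u_n$ are generic and that $\mu^A_i\mu^D_i\ne0$ for all $i$. If the Bethe equations
\begin{equation}
\mu^A_i\lambda^A_i\prod_{j\ne i}Q^A_{ij}=\Theta_i\,\mu^D_i\lambda^D_i\prod_{j\ne i}Q^D_{ij},\qquad i=1,\dots,n,
\label{BAE}
\end{equation}
hold, then $t(z)\ket\Psi=\Lambda(z)\ket\Psi$ with
\begin{equation}
\Lambda(z)=\sum_{a=0}^{N-1}\mu_a(z)\lambda_a(z)\prod_{j=1}^nQ^{(c_j)}_a(z,u_j).
\label{Lambda}
\end{equation}
\end{theorem}

\begin{proof}
We compute the action of $t(z)$ on $\ket\Psi$ and compare it with one component of the dual reflection equation.

\emph{Step 1: the algebra at one root.} Drop the index $i$, and let
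\[
\alpha=(u^*,c),\qquad\alpha'=(u^*,c+1),\qquad\beta=(\bar u,c),\qquad\beta'=(\bar u,c+1).
\]
Then $A=\alpha\beta$, $B=\alpha\beta'$, $C=\alpha'\beta$ and $D=\alpha'\beta'$. We fix the constants left free in section \ref{sec2} by $\alpha\alpha'=(s_{c+1,c}/s_{c,c+1})\,\alpha'\alpha$, and we let all other letters on a common line commute. Here $s_{ab}$ is taken at $(u,\bar u)$. Then (\ref{torus}) gives
\begin{equation}
AD=DA,\quad AB=\frac{s_{c,c+1}}{s_{cc}}BA,\quad DB=\frac{s_{c+1,c+1}}{s_{c+1,c}}BD,\quad CD^{-1}B=\Theta^{-1}A .
\label{oneroot}
\end{equation}
By this and Lemma \ref{vaclemma}(iii), all the $A_i$ and $D_i$ commute with each other and with $\kappa_0(z)$. Put
\[
\hat A_I=\prod_{i\in I}\mu^A_iA_i,\qquad \hat D_I=\prod_{i\in I}\mu_i^DD_i,\qquad \mathbf B=B_1\cdots B_n .
\]
The monomial $\cC_I\hat D_I^{-1}\mathbf B$ is a multiple of the word with blocks $A_i$ for $i\in I$ and $B_i$ for $i\notin I$. To evaluate $\pi$ on it, reorder $\mathbf B$ into $B_IB_{I^c}$. Then, for $i=i_1,i_2,\dots$ in turn, move the other factors $D_j^{-1}$ past $B_i$, use the last relation in (\ref{oneroot}), and move $A_i$ to the right end. This produces the coefficient $g_I$, so
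\begin{equation}
\ket\Psi=\sum_I\pi\big(\cC_I\hat D_I^{-1}\mathbf B\big).
\label{Psi2}
\end{equation}

\emph{Step 2: the action of $t(z)$.} By Lemma \ref{spect}, $\kappa(z)\otimes w=\sum_\tau\Gamma_\tau w$, where the elements $\Gamma_\tau$ do not depend on $w$. For disjoint sets $X,Y\subset\{1,\dots,n\}$ consider the move
\[
\alpha_i\to\alpha_i'\quad(i\in X),\qquad \beta_i'\to\beta_i\quad(i\in Y).
\]
Let $\Gamma_{XY}$ be its element $\Gamma_\tau$, without the terms whose block at $z$ has negative charge.

Lowering a letter of $A_i$ gives a block of negative charge. So does lowering $B_i$ by more than one step in total. By (\ref{taction}) and Lemma \ref{vaclemma}(i),
\begin{equation}
t(z)\ket\Psi=\sum_{I,X,Y}\pi\big(\Gamma_{XY}\,\cC_I\hat D_I^{-1}\mathbf B\big),
\label{step2}
\end{equation}
where the sum is over pairwise disjoint $I,X,Y$.

\emph{Step 3: the dual reflection equation.} Fix $J\subset\{1,\dots,n\}$. In the identity $\kappa(z)\otimes\cK(u_J)=\cK(u_J,z)$, keep the words whose block at $z$ has non-negative charge and whose other blocks are the $C_i$. By Lemma \ref{vaclemma}(ii) the right side gives $\cC_J\kappa_0(z)$.

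On the left side we need the words of $\cK(u_J)$ that can be lowered to the $C_i$. Their block $[a,b]$ at $u_i$ has $a\le c_i+1$ and $b\ge c_i$. It also has $b\le a$, by Lemma \ref{vaclemma}(ii). It is therefore $C_i$, $A_i$ or $D_i$, and by the same lemma these words appear in $\cK(u_J)$ as $\cC_I\hat A_X\hat D_Y$. The block $A_i$ is lowered to $C_i$ by $\alpha_i\to\alpha_i'$, and $D_i$ is lowered to $C_i$ by $\beta_i'\to\beta_i$. These are the same moves as in Step 2, so
\begin{equation}
\sum_{I\sqcup X\sqcup Y=J}\Gamma_{XY}\,\cC_I\hat A_X\hat D_Y=\cC_J\,\kappa_0(z).
\label{step3}
\end{equation}

\emph{Step 4: comparison.} Multiply (\ref{step3}) on the right by $\hat D_J^{-1}\mathbf B$, apply $\pi$ and sum over $J$. On the right side $\kappa_0(z)$ commutes with $\hat D_J^{-1}$, and (\ref{blocks}) gives
\[
[a,a]_z\,\mathbf B=\prod_jQ^{(c_j)}_a(z,u_j)\;\mathbf B\,[a,a]_z .
\]
By Lemma \ref{vaclemma}(i) and (\ref{Psi2}), the right side becomes $\Lambda(z)\ket\Psi$.

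On the left side, (\ref{exch}) and (\ref{oneroot}) give
\[
\hat A_X\hat D_X^{-1}\mathbf B=\mathbf B\prod_{i\in X}\rho_iA_iD_i^{-1},\qquad
\rho_i=\frac{\mu^A_i}{\Theta_i\mu^D_i}\prod_{j\ne i}\frac{Q^A_{ij}}{Q^D_{ij}} .
\]
Every word in $\Gamma_{XY}\,\cC_I\hat D_I^{-1}\mathbf B$ has the block $D_i$ for each $i\in X$. We may thus write this element as $\omega_{IXY}\prod_{i\in X}D_i$, where $\omega_{IXY}$ is a combination of words on the remaining lines. The term of the left side with the same $I,X,Y$ is then $\omega_{IXY}\prod_{i\in X}\rho_iA_i$. Subtracting from (\ref{step2}) and using Lemma \ref{vaclemma}(i), we obtain the off-shell relation
\begin{equation}
\big[t(z)-\Lambda(z)\big]\ket\Psi=\sum_{I,X,Y}\Big[\prod_{i\in X}\lambda^D_i-\prod_{i\in X}\rho_i\lambda^A_i\Big]\,\pi(\omega_{IXY}).
\end{equation}
Equations (\ref{BAE}) say that $\rho_i\lambda_i^A=\lambda^D_i$, so every bracket vanishes.
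\end{proof}

When all colours are zero, the minors in (\ref{QTheta}) have size at most two. For weights that depend on $x-y$ and are invariant under parity and time reversal, $Q^{(0)}_a$ is the function $Q_{a+1}$ of \cite{MRM}. Likewise $\Theta^{(0)}(u)$ is their function $\Theta$ with the weights taken at $2u$, as in their spin-$1$ equations. Theorem \ref{main} therefore proves their conjecture for all $N$ and $n$, whenever the minors (\ref{minors}) do not vanish. It also covers, for every $n$, the two nineteen-vertex models with the triangular boundaries of \cite{PL}.

The other colours give nested solutions. For the $SU(N)$ model $R\propto x-y+P$, where $P$ is the permutation, formula (\ref{QTheta}) gives $\Theta^{(c)}=(2u+c+2)/(2u+c)$ and
\begin{equation}
Q^{(c)}_c=\frac{(z-u-1)(z+u+c)}{(z-u)(z+u+c+1)},\qquad
Q^{(c)}_{c+1}=\frac{(z-u+1)(z+u+c+2)}{(z-u)(z+u+c+1)},
\end{equation}
with $Q_a^{(c)}=1$ for the other $a$. The nested Bethe equations known for diagonal boundaries \cite{DVGR} thus hold for two triangular ones, with the eigenvectors (\ref{Psi}).

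\subsection{The recurrence relation}

In the rest of section \ref{sec4} all colours are zero, and we omit the superscript $(0)$. The letter $\alpha_1$ has the highest charge on its line, so Lemma \ref{basis}(b) gives $\mathbf B=\alpha_1\otimes(\beta_1'B_2\cdots B_n)$. We expand the second factor by the second formula in (\ref{twist}).

A move survives the application of $\pi$ only if it lowers $k$ different blocks by one step each. Label it by $J=\{j_1<\dots<j_k\}\subset\{2,\dots,n\}$ and $\epsilon\in\{0,1\}^J$, with
\[
Z_j=\beta_j\beta_j'^{-1}\quad\text{if }\epsilon_j=0,\qquad Z_j=\alpha_j'\alpha_j^{-1}\quad\text{if }\epsilon_j=1 .
\]
Its term is
\begin{equation}
m_{J,\epsilon}\;(\bar u_1,k+1)\otimes Z_{j_k}\cdots Z_{j_1}B_2\cdots B_n .
\label{mdef}
\end{equation}
The amplitude $m_{J,\epsilon}$ is an entry of the inverse Gauss factor in (\ref{fdef}) for $k+1$ lines. It depends only on the weights at $u_1$ and $u_J$, and $m_\emptyset=1$.

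Now $Z_jB_j$ equals $(s_{01}/s_{00})A_j$ if $\epsilon_j=0$, and $D_j$ if $\epsilon_j=1$. Put $\hat\lambda_0(u)=\lambda_0(u)s_{01}(u,\bar u)/s_{00}(u,\bar u)$ and $\hat\lambda_1=\lambda_1$. Reorder $B_2\cdots B_n$ so that $B_J$ comes first, and move the diagonal blocks to the right with (\ref{exch}). We obtain
\begin{equation}
\ket{\Phi(u_1,\dots,u_n)}=\sum_{k=0}^{N-2}\cU_{0,k+1}(u_1)\sum_{|J|=k}\sum_{\epsilon}m_{J,\epsilon}F_{J,\epsilon}\ket{\Phi(u_{\bar J})},
\label{rec}
\end{equation}
where $\bar J=\{2,\dots,n\}\setminus J$ and
\begin{equation}
F_{J,\epsilon}=\prod_{j\in J}\Bigg[\hat\lambda_{\epsilon_j}(u_j)\prod_{i\in\bar J}Q_{\epsilon_j}(u_j,u_i)\prod_{i\in J,\,i>j}Q_{\epsilon_j}(u_j,u_i)\prod_{i\in\bar J,\,i<j}\sigma_{ij}\Bigg].
\label{F}
\end{equation}
This recurrence has order $N-1$ and involves only the first row of $\cU$. For $N=2$ it gives Sklyanin's vectors.

\subsection{The open chain}

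We now take the monodromy (\ref{chain}) with $K^-$ upper triangular. The inhomogeneities may coincide. Adding a site replaces $\cU(x)$ by $R(x,\theta)\,\cU(x)R(\bar x,\theta)^{-1}$. Treat the site as one more line, with $\cR_{x^*\theta}=R(x,\theta)^{t_1}$ and $\cR_{\bar x\theta}=R(\bar x,\theta)^{-1}$. Then
\begin{equation}
\pi(\xi)=\sum_k\ket k\otimes\pi'(\mathcal O_k\xi),
\label{site}
\end{equation}
where $\pi'$ refers to the shorter chain. The operator $\mathcal O_k$ is the entry of $\cR_{\ell_1\theta}\cdots\cR_{\ell_m\theta}$ that takes the site from $0$ to $k$.

By the Yang-Baxter equation, $\mathcal O_k$ does not depend on the order of the lines. The site meets the last line first and has no charge to give to it. Hence (\ref{ops}) applies, with
\begin{equation}
\phi(x^*,a)=R(x,\theta)^{a0}_{a0},\qquad \phi(\bar x,a)=R(\theta,\bar x)^{0a}_{0a},\qquad \chi(\bar x,1)=R(\theta,\bar x)^{10}_{01}.
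\end{equation}
Since $\mathcal O_k$ lowers the charge by $k$, induction on $L$ gives (\ref{vac}) and
\begin{equation}
\lambda_a(x)=\lambda^K_a(x)\prod_{j=1}^LR(x,\theta_j)^{a0}_{a0}\,R(\theta_j,\bar x)^{0a}_{0a},
\label{lambdas}
\end{equation}
where $\lambda^K_a$ is the value for $\cU=K^-$. The same formulae show that the Bethe vectors do not vanish on long chains.

\begin{proposition}\label{nonzero}
Let $\theta_j=\theta$ for all $j$, and let $L\ge2n^2$. Suppose that $K^-_{00}(u_i)$, $R(\theta,\bar u_i)^{10}_{01}$ and the four weights in
\[
\phi_i^+=\frac{R(u_i,\theta)^{10}_{10}}{R(u_i,\theta)^{00}_{00}},\qquad
\phi_i^-=\frac{R(\theta,\bar u_i)^{00}_{00}}{R(\theta,\bar u_i)^{01}_{01}}
\]
are non-zero for all $i$, and that the $2n$ numbers $\phi_i^\pm$ are distinct. Then $\ket\Psi\ne0$.
\end{proposition}

\begin{proof}
Consider the component of $\ket\Psi$ with state $1$ at the sites $j_1<\dots<j_n$ and state $0$ elsewhere. By (\ref{site}), we compute it by applying $\mathcal O_0$ or $\mathcal O_1$ for each of the sites $L,\dots,1$, and then the map $\pi$ of the empty chain. A word survives only if none of its blocks has negative charge. So only $I=\emptyset$ contributes to (\ref{Psi}), and each block of $\mathbf B$ is lowered exactly once. By (\ref{ops}) the component equals
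\[
\sum_{(i_1,\dots,i_n)}\ \sum_{\varsigma\in\{\pm\}^n}a(i,\varsigma)\prod_{k=1}^n\big(\phi^{\varsigma_k}_{i_k}\big)^{j_k},
\]
where the first sum is over permutations and $a(i,\varsigma)$ does not depend on the sites. When all signs are negative, $a(i,\varsigma)$ is a product of the numbers assumed non-zero, their inverses and factors $d(p,q)$. It is therefore non-zero. On the box $2n(k-1)<j_k\le2nk$, $k=1,\dots,n$, the exponentials are linearly independent, by the Vandermonde determinant in each variable. Hence some component is non-zero.
\end{proof}

\subsection{The spin-$S$ solution}

For the model (\ref{xxx}), with the state $a$ equal to $\ket{S,S-a}$, all the ingredients can be found in closed form. Put $v_j=u_j+S$ and
\begin{equation}
\gamma_a=\sqrt{a(2S+1-a)},\qquad q_a(y)=\frac{(y+S+1)(y-S)}{(y+S+1-a)(y+S-a)} .
\end{equation}
The following result is proved in Appendix C.

\begin{proposition}\label{spinS}
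Rapidities $x_1,\dots,x_m$ are generic for the model (\ref{xxx}) if none of the numbers $2x_i$ and $x_i\pm x_j$, $i\ne j$, is an integer. One has
\begin{gather}
Q_a(z,u_j)=q_a(z-v_j)\,q_a(z+v_j),\qquad \Theta(u_j)=\frac{2v_j+1}{2v_j-1},\label{QS}\\
\hat\lambda_0(u_j)=\frac{v_j-S}{v_j}\,\lambda_0(u_j),\qquad
\sigma_{ij}=\frac{(v_i-v_j+1)(v_i-v_j-2S)}{(v_i-v_j-1)(v_i-v_j+2S)} .\label{sigmaS}
\end{gather}
With $\hat v_j=(2\epsilon_j-1)v_j$ and $k=|J|$, the amplitudes in (\ref{rec}) are
\begin{equation}
m_{J,\epsilon}=\gamma_1^k\,\gamma_2\gamma_3\cdots\gamma_{k+1}\prod_{j\in J}\frac{1-2\epsilon_j}{1-v_1-\hat v_j}\prod_{i,j\in J,\;i<j}\frac{\hat v_i-\hat v_j}{\hat v_i-\hat v_j+1}.
\label{mS}
\end{equation}
\end{proposition}

Equations (\ref{rec}), (\ref{F}) and (\ref{QS})--(\ref{mS}) are the recurrence of order $2S$ sought in \cite{MRM}. For $S=1$ the terms with $k=1$ carry the coefficients
\[
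\frac{2u_j\,\lambda_0(u_j)}{(u_j+1)(u_j-u_1+1)}\qquad\text{and}\qquad\frac{2\,\lambda_1(u_j)}{u_1+u_j+1},
\]
in agreement with the second order relation given there. The Bethe equations (\ref{BAE}) become
\begin{equation}
\frac{\mu_0(u_i)\lambda_0(u_i)}{\mu_1(u_i)\lambda_1(u_i)}=\frac{2v_i+1}{2v_i-1}\prod_{j\ne i}\frac{(v_i-v_j+1)(v_i+v_j+1)}{(v_i-v_j-1)(v_i+v_j-1)} .
\end{equation}
Up to normalization, $\mu_a$ and $\lambda_a^K$ are the functions $\omega^{(+)}_{a+1}$ and $\omega^{(-)}_{a+1}$ of \cite{MRM}. With (\ref{Lambda}) and (\ref{lambdas}) we thus recover their spin-$S$ eigenvalues and Bethe equations, now together with the eigenvectors for every $n$.

\section{Conclusions}\label{sec5}

We have shown that the algebraic Bethe ansatz with two triangular boundaries follows from the ice rule, unitarity and the Yang-Baxter and reflection equations, as long as the minors (\ref{minors}) are non-zero. The proof rests on two facts. In a suitable basis the exchange relations reduce to the scalar rule (\ref{torus}). In that basis the unwanted terms involve the same amplitudes as one component of the dual reflection equation, and the Bethe equations make the two expressions equal.

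Several questions remain. We have not studied completeness or non-generic roots, and we proved that the vectors are non-zero only in the setting of Proposition \ref{nonzero}. Our colours join adjacent states, so for $O(N)$ with $N$ even one node of the Dynkin diagram is not reached. This should be cured by ordering the states only partially. It would also be interesting to know whether the method extends to boundaries that cannot be made triangular together, where one expects inhomogeneous Bethe equations as in \cite{CAO}.

\section*{Appendix A: The lines and the reflection equations}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Unitarity of the matrices (\ref{lines}) follows from (\ref{uni}) and the definition of $\cR_{\bar yx^*}$. Because of it, the Yang-Baxter equation for three lines needs to be checked in one order only. For three lines of the same kind it is the inverse, or the transposed inverse, of (\ref{ybe}). Next, write (\ref{ybe}) as $R_{13}R_{12}R_{23}^{-1}=R_{23}^{-1}R_{12}R_{13}$ and transpose it in space 1. Also transpose (\ref{ybe}) itself in spaces 1 and 2. The results,
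\begin{equation}
R_{12}^{t_1}R_{13}^{t_1}R_{23}^{-1}=R_{23}^{-1}R_{13}^{t_1}R_{12}^{t_1},\qquad
R_{13}^{t_1}R_{23}^{t_2}R_{12}^{t_1t_2}=R_{12}^{t_1t_2}R_{23}^{t_2}R_{13}^{t_1},
\end{equation}
are the equations with one and with two dual lines.

The space $E_x$ is moved past $E_y$ by the operator
\[
\mathbb R=\cR_{x^*\bar y}\,\cR_{x^*y^*}\,\cR_{\bar x\bar y}\,\cR_{\bar xy^*}.
\]
Let $\Pi_{xy}$ and $\Pi_{yx}$ send $(x^*,a)\otimes(\bar x,b)\otimes(y^*,c)\otimes(\bar y,e)$ to $\cU_{ab}(x)\,\cU_{ce}(y)$ and to $\cU_{ce}(y)\,\cU_{ab}(x)$, respectively. Multiply (\ref{re}) on the right by $R_{12}(\bar x,\bar y)$ and take the matrix element $\langle a,c|\cdot|b,e\rangle$. The outcome is
\begin{equation}
\Pi_{xy}\circ R_{21}(y,\bar x)^{t_2}\,R(x,y)^{t_1t_2}\,R(\bar x,\bar y)=\Pi_{yx}\circ R(x,\bar y)^{t_1},
\end{equation}
where each matrix acts on the two lines named by its arguments. By (\ref{lines}) this is $\Pi_{xy}=\Pi_{yx}\circ\mathbb R$. Hence $\pi$ does not depend on the order of the spaces $E_{x_i}$.

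For the dual equation, identify $E_x\otimes E_y$ with the matrices on $\mathbb C^N\otimes\mathbb C^N$ in such a way that $\kappa(x)\otimes\kappa(y)$ is $K_1^+K_2^+$. The operator $\cR_{\bar xy^*}$ maps this matrix to $K_2^+\widetilde R_{21}(y,\bar x)K_1^+$, and $\cR_{x^*\bar y}^{-1}$ maps it to $K_1^+\widetilde R_{12}(x,\bar y)K_2^+$. The operator $\cR_{\bar x\bar y}$ multiplies any matrix by $R_{21}(\bar y,\bar x)$ on the left, and $\cR_{x^*y^*}$ multiplies it by $R_{12}(x,y)^{-1}$ on the right. So (\ref{dre}) says that $\mathbb R$ fixes $\kappa(x)\otimes\kappa(y)$, as required.

\section*{Appendix B: Proof of Lemma \ref{basis}}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

Let $0$ be a line that is not among the lines $\ell_1,\dots,\ell_m$ of $W$. The operator $T=\cR_{0\ell_m}\cdots\cR_{0\ell_1}$ moves it from the first to the last position, and does not depend on the order of the $\ell_i$. We first show that
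\begin{equation}
T=G^-G^0G^+ ,
\label{bigGauss}
\end{equation}
where $G^\pm-1$ strictly raises or lowers the charge of line $0$, and $G^0$ is invertible and preserves that charge. Such a decomposition is unique. For $m=1$ it is (\ref{gauss}).

For $m>1$ put any chosen line $\ell$ last and write $T=\cR_{0\ell}T'$. Let $\cR_{0\ell}=g^-g^0g^+$ and, by induction, $T'=G'^-G'^0G'^+$. Let $\mathcal P$ be the algebra of operators that conserve the total charge and do not raise the charge of $\ell$. Those that strictly lower it form a nilpotent ideal, and $\equiv$ will denote equality modulo this ideal.

We have $g^+G'^-\in\mathcal P$ and $g^+G'^-\equiv G'^-$. In the block Gaussian elimination of $g^+G'^-$ with respect to line $0$, every pivot is therefore $\equiv1$ and hence invertible. This gives $g^+G'^-=h^-h^0h^+$ within $\mathcal P$, with $h^0\equiv h^+\equiv1$. Then (\ref{bigGauss}) holds with
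\begin{equation}
G^-=g^-\,g^0h^-(g^0)^{-1},\qquad G^0=g^0h^0G'^0,\qquad G^+=(G'^0)^{-1}h^+G'^0\,G'^+ .
\end{equation}
In particular $G^+\in\mathcal P$ and $G^+\equiv G'^+$. By uniqueness, this holds for every choice of $\ell$.

For a letter $p$ on line $0$ we now define recursively
\begin{equation}
f(pw)=(G^+)^{-1}\big(p\otimes f(w)\big).
\label{fdef}
\end{equation}
These vectors form a basis. Since $(G^+)^{-1}$ preserves $W^c_\ell$ for each line $\ell$ of $w$, property (a) holds for these lines by induction. For line $0$ it follows from $Tf(pw)=G^-G^0(p\otimes f(w))$, because $G^-G^0$ maps the subspace where line $0$ has charge at most $c$ onto itself. The first statement in (b) follows by induction from $G^+\equiv G'^+$, and the second is clear from (\ref{fdef}).

By (a), $f(w)$ spans the vectors of its charge that lie in all the subspaces $W^c_\ell$ determined by its letters. The two sides of (c) are therefore proportional. By (b), the component of $f(w\,pq\,w')$ along the letters of $w$ and $w'$ in the outer factors is $f(pq)$. It thus suffices to treat two letters. In that case $\cR_{\ell m}f(pq)=d(p,q)\,G^-(p\otimes q)$. The raising factor of $\cR_{m\ell}=\cR_{\ell m}^{-1}$ is $(G^-)^{-1}$, so $G^-(p\otimes q)$ is $f(qp)$ with its factors exchanged. This proves (c).

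\section*{Appendix C: Relations for arbitrary $S$}
\setcounter{equation}{0}
\renewcommand{\theequation}{C.\arabic{equation}}

Here we prove Proposition \ref{spinS}. The matrix (\ref{xxx}) obeys $\mathcal L_1\mathcal L_2R_{12}=R_{12}\mathcal L_2\mathcal L_1$, where $\mathcal L=\nu-x+\frac12+\vec\sigma\cdot\vec S$ is the $2\times2$ Lax operator at rapidity $x$ \cite{KRS}. Its inverse is proportional to $\nu-x-\frac12-\vec\sigma\cdot\vec S$. Attach $\nu+x+\frac12+\vec\sigma\cdot\vec S$ to the line $\bar x$, and $\nu-x-\frac12-\vec\sigma\cdot\vec S^{\,t}$ to the line $x^*$. As in Appendix A, we then have $\cR_{\ell m}\mathcal L_\ell\mathcal L_m=\mathcal L_m\mathcal L_\ell\cR_{\ell m}$ for all pairs of lines. The entries of
\[
\mathcal L_{\ell_1}\cdots\mathcal L_{\ell_m}=\begin{pmatrix}\mathsf A(\nu)&\mathsf B(\nu)\\ \mathsf C(\nu)&\mathsf D(\nu)\end{pmatrix}
\]
are thus well defined on $W$.

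Let $p$ be a letter that lies $h$ steps above the lowest letter of its line. On that line alone,
\begin{equation}
\begin{gathered}
\mathsf Ap=(\nu-\zeta_p)p,\qquad \mathsf Dp=(\nu-\zeta_p-2S+2h)p,\\
\mathsf Cp=\chi(p)p^-,\qquad \mathsf C\mathsf Bp=(h+1)(2S-h)p,
\end{gathered}
\end{equation}
where
\[
\zeta_{(\bar x,a)}=-x-\tfrac12-S+a,\qquad \zeta_{(x^*,a)}=x+\tfrac12+S-a,
\]
and $\chi(\bar x,a)=\gamma_a$, $\chi(x^*,a)=-\gamma_{a+1}$.

\emph{Genericity.} Under the stated condition the matrices (\ref{lines}) are invertible. For the partial transpose this follows from crossing symmetry, which relates $R(u)^{t_1}$ to $R(-u-1)$. Moreover, the $\zeta$'s of different lines do not differ by integers. On two lines, $\mathsf A=\mathsf A_1\mathsf A_2+\mathsf B_1\mathsf C_2$ is then triangular, with distinct eigenvalues $(\nu-\zeta_p)(\nu-\zeta_q)$ for generic $\nu$. Its eigenvectors are $p\otimes q$ plus terms of lower last charge. The matrix $\cR$ maps them to non-zero multiples of the eigenvectors for the opposite order. This is the decomposition (\ref{gauss}), so the minors are non-zero.

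\emph{The exchange factors.} Formula (\ref{ops}) applies to $\mathcal O_0=\mathsf A$ and $\mathcal O_1=\mathsf C$, with $\phi(p)=\nu-\zeta_p$. Put $\delta=\zeta_q-\zeta_p$. The eigenvalue equation for $\mathsf A$ gives
\[
f(pq)=p\otimes q+\frac{\chi(q)}{1-\delta}\,\mathsf Bp\otimes q^-+\cdots .
\]
Apply $\mathsf C=\mathsf C_1\mathsf A_2+\mathsf D_1\mathsf C_2$ at $\nu=\zeta_q$. The coefficient of $p\otimes q^-$ is
\[
\chi(q)\left[\delta-2S+2h+\frac{(h+1)(2S-h)}{1-\delta}\right].
\]
By (\ref{ops}) it is also $\chi(q)\,\delta\,d(p,q)/d(p,q^-)$. Hence
\begin{equation}
\frac{d(p,q)}{d(p,q^-)}=\frac{(\delta+h)(\delta+h-2S-1)}{\delta(\delta-1)} .
\label{ratio}
\end{equation}
For $q=\beta_j'$ we have $\zeta_q=\frac12-v_j$. The ratio (\ref{ratio}) is then $q_a(z-v_j)$ if $p=(\bar z,a)$, and $q_a(z+v_j)$ if $p=(z^*,a)$.

Since $R^{a0}_{a0}=R^{0a}_{0a}$, equation (\ref{blocks}) shows that $[a,a]_z$ commutes with $A_j$. Replacing $A_j$ by $B_j$ multiplies the exchange factor by the two ratios just found, which gives $Q_a$. Taking $p=(u_j^*,a)$ gives $s_{a1}/s_{a0}=q_a(2v_j-S)$, and hence $\hat\lambda_0$ and $\Theta$. In the same way
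\[
\sigma_{ij}=\frac{q_0(u_i+v_j)\,q_1(u_i-v_j)}{Q_0(u_j,u_i)},
\]
which is (\ref{sigmaS}).

\emph{The amplitudes.} Write $\beta_1'B_2\cdots B_n=\sum_k(\bar u_1,k+1)\otimes\xi_k$, with $\xi_0=B_2\cdots B_n$. This vector is annihilated by $\mathsf A(\zeta)$ at $\zeta=\frac12-v_1$. In components this reads $k\,\mathsf A(\zeta)\xi_k=\gamma_{k+1}\mathsf C(\zeta)\xi_{k-1}$, so
\begin{equation}
\xi_k=\frac{\gamma_2\cdots\gamma_{k+1}}{k!}\big[\mathsf A(\zeta)^{-1}\mathsf C(\zeta)\big]^k\xi_0 .
\label{xik}
\end{equation}
By (\ref{ops}),
\[
\mathsf A(\zeta)^{-1}\mathsf C(\zeta)\,w=\sum_{p\in w}\frac{\chi(p)}{\zeta-\zeta_p+1}\,p^-p^{-1}w .
\]
The letter lowered by $Z_j$ has $\zeta_p=\frac12+\hat v_j$ and $\chi(p)=(1-2\epsilon_j)\gamma_1$. This accounts for the factor $\gamma_1^k$ and the first product in (\ref{mS}).

It remains to sum over the $k!$ orders of the $Z_j$. In (\ref{ratio}) the quantity $\delta+h$ does not change when $p$ is replaced by $p^-$. Therefore
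\[
Z_iZ_j=\frac{\hat v_j-\hat v_i+1}{\hat v_j-\hat v_i-1}\,Z_jZ_i .
\]
It follows that
\[
\mathcal Z=\prod_{a<b}\frac{\hat v_{i_b}-\hat v_{i_a}}{\hat v_{i_b}-\hat v_{i_a}+1}\;Z_{i_1}\cdots Z_{i_k}
\]
is the same for all orderings $(i_1,\dots,i_k)$ of $J$. The sum of $Z_{i_1}\cdots Z_{i_k}$ over the orderings is thus $\mathcal Z$ times
\[
\sum_{(i_1,\dots,i_k)}\ \prod_{a<b}\frac{\hat v_{i_b}-\hat v_{i_a}+1}{\hat v_{i_b}-\hat v_{i_a}}=k! .
\]
To see this identity, multiply the sum by the Vandermonde determinant. The result is an antisymmetric polynomial of the same degree as that determinant, so the sum is a constant, and large differences fix its value. The factor $k!$ cancels the one in (\ref{xik}). Writing $\mathcal Z$ in the decreasing order used in (\ref{mdef}) gives the last product in (\ref{mS}).

\end{document}
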